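\documentclass[a4paper,11pt]{article}

\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\title{\boldmath The Exact Planar $C$-Function of the Non-Abelian Thirring Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We compute the Zamolodchikov $C$-function of the two-dimensional $SU(N_c)$ Thirring model with $N_f$ flavors along the entire renormalization group (RG) flow, for large $N_c$ and arbitrary $N_f/N_c$. Starting from the known $S$-matrix and the usual analyticity assumptions of the form factor bootstrap, we determine all planar form factors of the energy-momentum tensor and sum them into a Fredholm determinant. The result contains every order of the large-level expansion, as well as the effects of the mass gap. It is invariant under the strong/weak duality, and it decreases continuously from the free fermion central charge to the coset one. The same determinant describes a free scalar on a surface with two conical points, which reduces the large-level expansion to a conformal mapping problem. In this way we obtain the term of order $1/k^3$ of the $C$-function, exactly in the coupling constant and for any simple group.
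}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}\label{S1}

Two-dimensional fermions with current-current interactions are among the simplest systems that display asymptotic freedom and generate a mass dynamically. The basic example is the non-Abelian Thirring model \cite{DF}. It also appears in coupled-wire constructions of spin liquids \cite{Huang}, where the interaction must gap one sector and leave a conformal coset at low energies. The Zamolodchikov $C$-function \cite{Zam} measures how this loss of degrees of freedom takes place.

So far this function has been studied in an expansion in the inverse of the level $k$. The leading $\beta$-function and a strong/weak duality were found by Kutasov \cite{Kut1,Kut2}, and the bosonic theory is now known as the $\lambda$-model \cite{Sfetsos}. The $C$-function was obtained at order $1/k$ in \cite{GPSSS}. Santos, Hernaski and Gomes \cite{SHG} derived it from correlation functions of the energy-momentum tensor in the dual theory. They observed that it does not connect to the infrared (IR) central charge, from which it is separated by a jump. At order $1/k^2$, the $\beta$-function was computed in \cite{HLT,GSSS} and $C$-functions were given in \cite{GSSS,HR}. These corrections are even more singular in the IR. More recently, the regime of small $k/N_c$ was studied to fourth order in the coupling \cite{LS}, and a holographic description of planar RG flows to all perturbative orders was proposed in \cite{CL}. To our knowledge, the $C$-function is known neither beyond order $1/k^2$ nor in the region where the expansion fails.

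In this work we address both questions. We consider $N_f=k$ flavors of $SU(N_c)$ fermions, and take $N_c\to\infty$ keeping
\begin{equation}
\nu\equiv\frac{N_c}{k+N_c}\in(0,1)\label{nu}
\end{equation}
fixed. All planar diagrams survive in this limit. Our main result is the closed expression \eqref{main} for the $C$-function, valid for every $\nu$ and at every distance. It reaches both fixed points and has no jump. Its expansion for small $\nu$ gives \eqref{C3}, whose term of order $1/k^3$ is new. Non-planar color factors first appear at order $1/k^4$, so this term also holds at finite $N_c$ and for the other simple groups.

Our method extends the planar bootstrap that Orland \cite{Orland} and Cort\'es Cubero and Orland \cite{CO} developed for the principal chiral model, which corresponds to $\nu=0$. From them we take the idea that an excitation scatters only with those to which it is joined by a color line. Here the excitations are also kinks, with nontrivial braiding. As in any bootstrap calculation, we take the $S$-matrix from the literature and assume the analytic properties of the form factors, which we list in Section \ref{S31}. We do not need to assume that the large-$N_c$ limit commutes with the sum over states, since this follows from a sum rule.

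The plan of the paper is the following. Section \ref{S2} collects what we need about the model and its $S$-matrix. In Section \ref{S3} we solve the planar form factor equations. In Section \ref{S4} we sum the form factors and discuss the fixed points and the duality. Section \ref{S5} contains the large-level expansion, and Section \ref{S6} our final remarks. Some integrals are worked out in Appendix \ref{A}.

\section{Non-Abelian Thirring Model}\label{S2}

The theory contains $N=N_cN_f$ Dirac fermions, with Euclidean action
\begin{equation}
S=\int d^2x\left[\psi_L^\dagger\partial\psi_L+\psi_R^\dagger\bar\partial\psi_R+\frac{\lambda}{k}J_R^aJ_L^a\right].
\end{equation}
The currents generate $H=SU(N_c)$ at level $k=N_f$, and the sign of $\lambda$ is such that the interaction is marginally relevant. The $SU(N_c)_k$ sector acquires a mass gap $m$, while the coset sector is unaffected. The central charges at the ultraviolet (UV) and IR fixed points are then
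\begin{equation}
c_{UV}=N,\qquad c_{IR}=N-(N_c^2-1)(1-\nu).\label{cc}
\end{equation}

\subsection{$C$-function and Sum Rule}

Let $x$ be the complex coordinate and $r=|x|$. We denote by $T$ the $xx$ component of the energy-momentum tensor and by $\Theta$ its trace. We use the same definition as \cite{SHG},
\begin{equation}
C(r)=(2\pi)^2\left[2x^4\langle T(x)T(0)\rangle-x^3\bar x\langle T(x)\Theta(0)\rangle-\frac38x^2\bar x^2\langle\Theta(x)\Theta(0)\rangle\right],\label{Cdef}
\end{equation}
with connected correlation functions. The coset contributes the constant $c_{IR}$. In the massive sector, conservation allows us to write $T=\partial^2\Phi$ and $\Theta=-4\partial\bar\partial\Phi$ in matrix elements between the vacuum and the massive states. Inserting a complete set of states, we have
\begin{equation}
U(r)\equiv4\pi^2\langle\Phi(x)\Phi(0)\rangle=\frac16\int dc(\mu)\,K_0(\mu r),\label{U}
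\end{equation}
where $K_0$ is the modified Bessel function and $dc(\mu)\geq0$ is the spectral measure of \cite{CFL}.

In terms of $D\equiv\frac12r\partial_r$, the three terms of \eqref{Cdef} are
\begin{equation*}
2D(D-1)(D-2)(D-3)U,\qquad 4D^2(D-1)(D-2)U,\qquad -6D^2(D-1)^2U.
\end{equation*}
Adding them, we get
\begin{equation}
C(r)-c_{IR}=-12D(1-D)^2U=\int dc(\mu)\,\chi(\mu r),\label{CU}
\end{equation}
with $\chi\equiv-2D(1-D)^2K_0$. This function decreases from $\chi(0)=1$ to $\chi(\infty)=0$, because $D\chi=-(\mu r)^4K_0/8$. The limit $r\to0$ gives the sum rule
\begin{equation}
\int dc(\mu)=c_{UV}-c_{IR}=(N_c^2-1)(1-\nu).\label{sumrule}
\end{equation}

\subsection{Particles and $S$-matrix}

The massive sector is integrable. Its $S$-matrix was constructed in \cite{ABL,Hollowood}, and was obtained from a Bethe ansatz for the $\lambda$-model in \cite{AHP}. The masses are $m\sin(\pi j/N_c)/\sin(\pi/N_c)$, with $j=1,\dots,N_c-1$. We call the excitations with $j=1$ particles and those with $j=N_c-1$ antiparticles. Each of them carries a color index and is also a kink between vacua labeled by the integrable weights of $SU(N_c)_k$. We work in the vacuum of trivial weight.

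It is convenient to represent the kink states by oriented diagrams, with the skein rules of $SU(N_c)_k$ \cite{Wenzl,Witten}. Let $X_\pm$ be the two crossings and $X_0$ their oriented smoothing. Then
\begin{equation}
X_+-X_-=\delta\,X_0,\qquad \delta\equiv2i\sin\frac{\pi\nu}{N_c}.\label{skein}
\end{equation}
A curl of sign $\pm$ can be removed at the cost of a factor $e^{\pm i\pi\nu}$, and a closed loop gives
\begin{equation}
d=\frac{\sin\pi\nu}{\sin(\pi\nu/N_c)},\qquad\text{so that}\qquad \delta\,d=e^{i\pi\nu}-e^{-i\pi\nu}.\label{loop}
\end{equation}
The same rules with $\nu\to0$ describe the color indices, whose lines are Kronecker deltas.

For two particles with rapidity difference $\theta$, the $S$-matrix is the product of a color factor and a kink factor,
\begin{equation}
S(\theta)=S_0(\theta)\,R_0(\theta)\otimes R_\nu(\theta),\qquad R_\nu(\theta)=X_\pm-\frac{\delta\,e^{\pm\nu\theta/2}}{2\sinh(\nu\theta/2)}X_0.\label{Smat}
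\end{equation}
The two signs give the same operator, by \eqref{skein}. The particle-antiparticle amplitude is obtained by rotating the diagrams and replacing $\theta$ by $i\pi-\theta$. The scalar factor is the minimal solution of unitarity and crossing with the bound state pole at $\theta=2\pi i/N_c$. It can be written as
\begin{equation}
S_0(\theta)=\prod_{l=0}^\infty\frac{\Upsilon\!\left(\frac l\nu+\frac{\theta}{2\pi i}\right)}{\Upsilon\!\left(\frac l\nu+1-\frac{\theta}{2\pi i}\right)},\qquad \Upsilon(y)\equiv\frac{\Gamma(y+1/N_c)\,\Gamma(y-1/N_c)}{\Gamma(y)^2}.
\end{equation}
We will only use that $S_0=1+O(N_c^{-2})$ at generic $\theta$.

Now consider neutral states of $n$ particles and $n$ antiparticles. For each permutation $\tau\in S_n$, let $B^\nu_\tau$ be a diagram whose strands have no self-crossings and join particle $i$ to antiparticle $\tau(i)$. By \eqref{skein}, changing a crossing between two different strands is an effect of relative order $1/N_c$, so we need not specify which of them passes above. These diagrams form a basis. The inner product is computed by gluing one diagram to the mirror image of the other, which produces $n$ loops only if the permutations coincide. Hence,
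\begin{equation}
\langle B^\nu_\tau,B^\nu_{\tau'}\rangle=d^{\,n}\left[\delta_{\tau\tau'}+O(1/N_c)\right].\label{gram}
\end{equation}

\section{Planar Form Factors}\label{S3}

\subsection{Bootstrap Equations}\label{S31}

We normalize the states as $\langle\theta|\theta'\rangle=2\pi\delta(\theta-\theta')$ and write
\begin{equation}
\langle0|T_{\mu\rho}(0)|\alpha_1,\dots,\alpha_{2n}\rangle=\left(\eta_{\mu\rho}Q^2-Q_\mu Q_\rho\right)F_n(\alpha_1,\dots,\alpha_{2n}),\label{Fdef}
\end{equation}
where $Q$ is the total momentum. Thus $F_n$ is the form factor of $\Phi$. The list $\alpha$ contains, in some order, the rapidities $\theta_i$ of $n$ particles and the rapidities $\beta_j$ of $n$ antiparticles. The form factor equations \cite{KW,Smirnov} are
\begin{align}
F_n(\dots,\alpha_l,\alpha_{l+1},\dots)&=F_n(\dots,\alpha_{l+1},\alpha_l,\dots)\,S(\alpha_l-\alpha_{l+1}),\label{ax1}\\
F_n(\alpha_1+2\pi i,\alpha_2,\dots,\alpha_{2n})&=F_n(\alpha_2,\dots,\alpha_{2n},\alpha_1),\label{ax2}\\
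-i\mathop{\rm Res}_{\beta=\theta+i\pi}F_{n+1}(\beta,\theta,\alpha)&=F_n(\alpha)\left[1-S(\theta-\alpha_{2n})\cdots S(\theta-\alpha_1)\right].\label{ax3}
\end{align}
They are understood as identities between diagrams in a disk. In \eqref{ax2} an endpoint is carried around the boundary. In the first term of \eqref{ax3} the new pair is joined by a short arc, and in the second term its line crosses all the other legs. The normalization is fixed by $\langle\theta|T^\mu{}_\mu|\theta\rangle=m^2$.

By \eqref{gram} and \eqref{sumrule}, the natural size of the coefficients of $F_n$ in the basis $B^0_\sigma\otimes B^\nu_\tau$ is $N_c^{1-n}$. We make the following assumptions about them.
\begin{itemize}
\item[(i)] Multiplied by $N_c^{n-1}$, they have a limit at distinct real rapidities, and this limit obeys the large-$N_c$ form of \eqref{ax1}--\eqref{ax3}.
\item[(ii)] The limit is analytic for $0\leq{\rm Im}\,\alpha_1\leq2\pi$, except for the simple annihilation poles when $n>1$, and for the double pole of $1/Q^2$ when $n=1$.
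\item[(iii)] It remains bounded in this strip as ${\rm Re}\,\alpha_1\to\pm\infty$.
\end{itemize}
The first two are the usual assumptions of the planar bootstrap \cite{Orland,CO}. The third says that the form factors of $\Theta$ grow at most as $e^{|\alpha_1|}$, which is the standard bound for an operator of dimension two \cite{DM}.

\subsection{Solution}

Let us start with \eqref{ax1}. The term $X_0$ in \eqref{Smat} is of order $1/N_c$ unless it closes a loop. This happens only when the two exchanged excitations are the ends of the same strand. In that case \eqref{loop} gives the factor
\begin{equation}
e^{i\pi\nu}-\frac{\delta\,d\;e^{\nu(i\pi-\theta)/2}}{2\sinh\frac\nu2(i\pi-\theta)}=\frac{\sinh\frac\nu2(\theta+i\pi)}{\sinh\frac\nu2(\theta-i\pi)}.\label{phase}
\end{equation}
We are led to assign to a strand from particle $i$ to antiparticle $j$ the function
\begin{equation}
\Lambda^\nu_{ij}=\varphi_\nu(\theta_i-\beta_j-i\pi\epsilon_{ij}),\qquad\varphi_\nu(\theta)\equiv\frac{\nu}{2\sinh(\nu\theta/2)},\qquad\varphi_0(\theta)=\frac1\theta,
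\end{equation}
where $\epsilon_{ij}=1$ if $\theta_i$ precedes $\beta_j$ in the list, and $\epsilon_{ij}=-1$ otherwise. Exchanging the two ends produces exactly \eqref{phase}. Also, shifting the first rapidity by $2\pi i$ has the same effect as moving it to the last position. Therefore,
\begin{equation}
F_n=A_n\sum_{(\sigma,\tau)}B^0_\sigma\otimes B^\nu_\tau\;\prod_{i=1}^n\Lambda^0_{i\sigma(i)}\Lambda^\nu_{i\tau(i)}\label{FF}
\end{equation}
solves \eqref{ax1} and \eqref{ax2} at leading order. We restrict the sum to the $n!(n-1)!$ pairs for which $\sigma^{-1}\tau$ is an $n$-cycle. The excitations then form a single closed chain, with alternating color and kink strands.

It remains to verify \eqref{ax3}. In each $R$-matrix we choose the sign in \eqref{Smat} for which the new line passes above. The term without smoothings can be lifted off the diagram, and it cancels the $1$ up to $O(N_c^{-2})$. In the other terms each smoothing costs $1/N_c$ and each closed loop gives $N_c$. A closed loop must contain an old strand that has been smoothed at both ends. It follows that a term with smoothings on $p$ different strands is at most of order $N_c^{-p}$, and we can treat one strand at a time.

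Consider then a kink strand from $i$ to $j$. The new line crosses its two ends with opposite signs. We take the sign at $i$ to be positive, the other case following from $\nu\to-\nu$ in the exponentials. The arguments of the two $R$-matrices are
\begin{equation}
u_1=\theta-\theta_i,\qquad u_2=i\pi-\theta+\beta_j,
\end{equation}
and we abbreviate ${\rm sh}_l\equiv\sinh(\nu u_l/2)$. Any smoothing joins the new particle to $j$, and $i$ to the new antiparticle. If $\epsilon_{ij}=1$, the crossing that is left after one smoothing is between different strands, and two smoothings do not make a loop. The total coefficient is
\begin{equation}
M=-\delta\left[\frac{e^{\nu u_1/2}}{2\,{\rm sh}_1}+\frac{e^{-\nu u_2/2}}{2\,{\rm sh}_2}\right]=-\frac\delta2\,\frac{\sinh\frac\nu2(u_1+u_2)}{{\rm sh}_1{\rm sh}_2}.
\end{equation}
If $\epsilon_{ij}=-1$, the crossing that is left is a curl, and two smoothings do make a loop. We get instead
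\begin{align}
M&=-\delta\left[e^{-i\pi\nu}\frac{e^{\nu u_1/2}}{2\,{\rm sh}_1}+e^{i\pi\nu}\frac{e^{-\nu u_2/2}}{2\,{\rm sh}_2}\right]+\delta^2d\,\frac{e^{\nu(u_1-u_2)/2}}{4\,{\rm sh}_1{\rm sh}_2}\nonumber\\
&=-\frac\delta2\,\frac{\sinh\frac\nu2(u_1+u_2-2\pi i)}{{\rm sh}_1{\rm sh}_2}.
\end{align}
In both cases the hyperbolic sine in the numerator is $-\sinh\frac\nu2(\theta_i-\beta_j-i\pi\epsilon_{ij})$, which cancels the denominator of $\Lambda^\nu_{ij}$. Since $\delta/\nu\to2\pi i/N_c$, we find
\begin{equation}
M\,\Lambda^\nu_{ij}=\frac{2\pi i}{N_c}\,\varphi_\nu(\theta_i-\theta)\,\varphi_\nu(\theta-\beta_j-i\pi).\label{split}
\end{equation}
A color strand gives the same formula with $\nu=0$, and in particular with the same prefactor.

The two functions in \eqref{split} are precisely those assigned to the two new strands at $\beta=\theta+i\pi$. On the left-hand side of \eqref{ax3}, the pole comes from the chains in which the new excitations are neighbors, and the strand that joins them has residue $-1$. Each such chain arises exactly once by inserting the pair into a strand of a shorter chain. Thus \eqref{ax3} reduces to $iA_{n+1}=-2\pi iA_n/N_c$. For $n=1$ we have $Q^2=4m^2\cosh^2\frac12(\theta_1-\beta_1)$, and the normalization condition gives $A_1=-1$. We conclude that
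\begin{equation}
A_n=(-1)^n\left(\frac{2\pi}{N_c}\right)^{n-1}.\label{An}
\end{equation}

At $\nu=0$ the denominators in \eqref{FF} are those of \cite{CO}, up to conventions. Even in this case our form factors differ from the ones proposed there. In \cite{CO} the tensor structure is built from the difference between the particle and antiparticle momenta, which is transverse to $Q$ only for $n=1$.

\subsection{Uniqueness}

Suppose that there is a second solution satisfying (i)--(iii), and take the difference of the two at the lowest $n$ where they disagree. Let $\mathcal R$ be the coefficient of any $B^0_\sigma\otimes B^\nu_\tau$ in this difference, divided by the corresponding product of $\Lambda$'s. By \eqref{ax1}, $\mathcal R$ does not depend on the order of the list. By \eqref{ax2}, it is then $2\pi i$-periodic in $\alpha_1$.

For $n>1$ the two solutions have the same residues, and for $n=1$ the division removes the double pole, so $\mathcal R$ is entire. By (iii) it grows at most as $|\alpha_1|e^{\nu|\alpha_1|/2}$. Its Laurent series in $e^{\alpha_1}$ therefore contains only the constant term. For $n>1$ this constant is zero, because $\mathcal R$ vanishes at the poles of the $\Lambda$'s. For $n=1$ it is zero by the normalization condition. Hence \eqref{FF} is the only solution.

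\section{Exact $C$-function, Fixed Points and Duality}\label{S4}

We now insert the form factors into the spectral sum
\begin{equation}
U(r)=4\pi^2\sum_{n\geq1}\frac1{(n!)^2}\int\prod_{l=1}^{2n}\frac{d\alpha_l}{2\pi}\,w(\alpha_l)\;\|F_n\|^2+\cdots,\qquad w(\theta)\equiv e^{-mr\cosh\theta}.\label{spec}
\end{equation}
The dots stand for all the other states, such as those containing bound states. We return to them shortly.

According to \eqref{gram}, different chains are orthogonal at leading order, and each has squared norm $(N_cd)^n$. All chains give the same integral, and their number turns $1/(n!)^2$ into $1/n$. Using \eqref{An} and $d/N_c\to\sin(\pi\nu)/\pi\nu$, we are left with an overall factor $N_c^2$ and with one of the kernels
\begin{equation}
P_0(\theta)=\frac1{\theta^2+\pi^2},\qquad P_\nu(\theta)=\frac{\sin\pi\nu}{\pi\nu}\left|\varphi_\nu(\theta-i\pi)\right|^2=\frac{\nu}{2\pi}\,\frac{\sin\pi\nu}{\cosh\nu\theta-\cos\pi\nu}\label{kernels}
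\end{equation}
for each color or kink strand. Let $P_0$ and $P_\nu$ act on $L^2(\mathbb R)$ by convolution, and $w$ by multiplication. The terms displayed in \eqref{spec} become $N_c^2W(r)$, where
\begin{equation}
W(r)=\sum_{n\geq1}\frac1n{\rm Tr}\,(wP_0wP_\nu)^n=-\ln\det\left(1-wP_0wP_\nu\right).\label{W}
\end{equation}
The Fourier transforms of the kernels are
\begin{equation}
\hat P_0(\omega)=e^{-\pi|\omega|},\qquad\hat P_\nu(\omega)=\frac{\sinh\left[\pi\omega(1-\nu)/\nu\right]}{\sinh(\pi\omega/\nu)}.
\end{equation}
The operators $w^{1/2}P\,w^{1/2}$ are thus positive, with finite trace and with norm at most $e^{-mr}$. The series \eqref{W} converges for every $r>0$.

\subsection{Saturation of the Sum Rule}

In each term of \eqref{W}, the integral of $\prod_lw(\alpha_l)$ over a common shift of the rapidities is $2K_0(\mu r)$, where $\mu$ is the invariant mass. Comparing with \eqref{U}, we see that the total spectral weight of $W$ is $12$ times the sum of the integrals over rapidity differences. These are convolutions. Since
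\begin{equation}
1-\hat P_0\hat P_\nu=\frac{1-e^{-2\pi|\omega|}}{1-e^{-2\pi|\omega|/\nu}},
\end{equation}
the total weight is
\begin{equation}
12\sum_{n\geq1}\frac1n\int\frac{d\omega}{2\pi}\,(\hat P_0\hat P_\nu)^n=-\frac{12}\pi\int_0^\infty d\omega\,\ln\frac{1-e^{-2\pi\omega}}{1-e^{-2\pi\omega/\nu}}=1-\nu.\label{saturation}
\end{equation}
This is exactly the large-$N_c$ value of \eqref{sumrule}, divided by $N_c^2$. As there was no free parameter, it is a test of all the form factors together.

The same identity controls what we have neglected. At finite $N_c$, the measure $dc/N_c^2$ comes from a non-negative density on the space of all asymptotic states, and its total weight tends to $1-\nu$. On the states displayed in \eqref{spec}, this density converges pointwise to the planar one, whose weight is also $1-\nu$. By Fatou's lemma, the weight of all the other states must tend to zero. By Scheff\'e's lemma (pointwise convergence of non-negative densities, together with convergence of their integrals, implies convergence in $L^1$), the density converges in $L^1$. Finally, as $0\leq\chi\leq1$ in \eqref{CU}, we obtain
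\begin{equation}
\boxed{\;\lim_{N_c\to\infty}\frac{C(r)-c_{IR}}{N_c^2}=12\,D(1-D)^2\ln\det\left(1-wP_0wP_\nu\right)\;}\label{main}
\end{equation}
uniformly for $0<r<\infty$.

\subsection{Fixed Points}

The right-hand side of \eqref{main} has the form \eqref{CU} with a positive measure, so it is smooth and strictly decreasing in $r$. By \eqref{saturation}, it tends to $1-\nu$ as $r\to0$, which is the free fermion fixed point. At large distances the term $n=1$ dominates, with $W\simeq P_0(0)P_\nu(0)\,[2K_0(mr)]^2$. This gives
\begin{equation}
C(r)-c_{IR}\simeq\frac{12N_c^2}{\pi^2}\,\nu\cot\frac{\pi\nu}2\;(mr)^2e^{-2mr},\qquad mr\gg1.
\end{equation}
The coset central charge is therefore approached continuously and exponentially fast.

We can now interpret the jump found in \cite{SHG}. If we take $\nu\to0$ at fixed $mr$, the function \eqref{main} remains smooth, and $C$ falls by the full amount $N_c^2$. The large-level expansion takes $\nu\to0$ at a fixed value of the bosonic coupling $\xi$. We shall see in \eqref{t} that $\ln(1/mr)$ is then of order $(1-\xi)/\nu$. The whole region of finite $mr$ is compressed into the point $\xi=1$, where the decrease appears as a discontinuity.

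\subsection{Duality}

The duality of \cite{Kut2,SHG} acts as $k\to-k-2N_c$ and $\xi\to1/\xi$. In terms of \eqref{nu}, the first transformation is $\nu\to-\nu$. The coupling has been traded for $m$, and $P_\nu$ in \eqref{kernels} is even in $\nu$. Thus the right-hand side of \eqref{main} is invariant at all distances. The accompanying inversion of $\xi$ will appear in the next section.

\section{Large-level Expansion}\label{S5}

Let us define
\begin{equation}
L\equiv\frac{2e^{-\gamma}}m,\qquad t\equiv\ln\frac{L^2}{r^2},
\end{equation}
where $\gamma$ is Euler's constant. The large-level regime is $\nu\to0$ with $\nu t$ fixed. Since $D=-\partial_t$, we can write \eqref{main} as
\begin{equation}
\frac{C-c_{IR}}{N_c^2}=(1+\partial_t)^2J,\qquad J\equiv12\,\partial_tW.\label{CJ}
\end{equation}
All particle numbers contribute in this regime, so we need another representation of $W$. We will evaluate it by matched asymptotic expansions. The outcome is an asymptotic series, as in ordinary perturbation theory, and we do not give rigorous bounds on its remainder.

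\subsection{A Free Field on a Conical Surface}

Consider a free complex scalar of mass $m$ on a cone of angle $2\pi/\nu$, with polar coordinates $(\rho,\phi)$. For $|\phi_1-\phi_2|<\pi$, its propagator differs from that of the plane by Sommerfeld's diffraction term (see, e.g., \cite{Dowker}),
\begin{equation}
\delta G=-\frac1{2\pi}\int d\theta\,P_\nu(\theta+i\phi_1-i\phi_2)\,K_0\Big(m\sqrt{\rho_1^2+\rho_2^2+2\rho_1\rho_2\cosh\theta}\Big).
\end{equation}
In the half-plane $|\phi|<\pi/2$, the integral representation of $K_0$ turns this into a sum over plane waves,
\begin{equation}
\delta G=-\frac1{4\pi}\int d\theta_1d\theta_2\,P_\nu(\theta_1-\theta_2)\,e^{-m\rho_1\cosh(\theta_1-i\phi_1)}\,e^{-m\rho_2\cosh(\theta_2-i\phi_2)}.
\end{equation}
Seen from this half-plane, the tip therefore creates the Gaussian state
\begin{equation}
|\nu\rangle=\exp\left[-\int d\theta_1d\theta_2\,P_\nu(\theta_1-\theta_2)\,a^\dagger(\theta_1)\bar a^\dagger(\theta_2)\right]|0\rangle,
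\end{equation}
where $a^\dagger$ and $\bar a^\dagger$ are unit-normalized creation operators for the two charges. This is the state created by a conical twist field \cite{CDF,Belitsky}. The overlap of two such states is
\begin{equation}
\langle\nu'|e^{-rH}|\nu\rangle=\det\left(1-wP_{\nu'}wP_\nu\right)^{-1}.
\end{equation}
Taking $\nu'\to0$, we see that $e^W$ is the partition function on a flat surface with two conical points at distance $r$, of angles $2\pi/\nu$ and $\infty$, divided by the partition functions of the two separate cones.

By the Schwarz--Christoffel formula, this surface is the $z$-plane with metric $|dY|^2$, where
\begin{equation}
Y(z)=\frac r{\Gamma(1/\nu)}\int_0^zdz'\,z'^{\,1/\nu-1}e^{z'}.\label{Y}
\end{equation}
The conical points are $z=0$ and $z=-\infty$. The negative real axis is the segment of length $r$ that joins them.

\subsection{Reduction to a Conformal Map}

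For $mr\ll1$, the mass can be neglected in the region $\rho\ll L$, while for $\rho\gg r$ the surface looks like a single cone of infinite angle. The errors are powers of $mr$, which are exponentially small in $1/\nu$. In the outer region the decaying modes are $K_\eta(m\rho)e^{\pm i\eta\phi}$, with $\eta>0$. In the overlap of the two regions, and for small $\eta$,
\begin{equation}
K_\eta(m\rho)\propto\left(\frac L\rho\right)^\eta-\mathcal S(\eta)\left(\frac\rho L\right)^\eta,\qquad\mathcal S(\eta)=e^{-2\gamma\eta}\frac{\Gamma(1-\eta)}{\Gamma(1+\eta)}=1+\frac{2\zeta(3)}3\eta^3+\cdots.\label{refl}
\end{equation}
The mass thus acts as a reflecting wall at $\rho=L$, and $\mathcal S=1$ would be a Dirichlet condition. A mode that travels from the conical points to the wall and back is weighted by $e^{-\eta t}$, so only $\eta\sim1/t\sim\nu$ is relevant. Setting $\mathcal S=1$ changes $W$ by $\nu^3$ times a function of $\nu t$, and hence changes $C$ at order $\nu^4$. Through order $\nu^3$, we can use a massless field with a Dirichlet wall.

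Let $y=\ln(Y/L)$, so that the wall is at ${\rm Re}\,y=0$. We map its interior conformally onto the half-plane ${\rm Re}\,u<0$, preserving the real axis and sending the point of infinite angle to $u=\infty$. In this coordinate the stress tensor of the scalar has no expectation value. In the coordinate $y$ it is then given by the Schwarzian derivative, $\frac c{12}\{u,y\}$, with $c=2$. Increasing $\ln L$ inserts a thin strip along the wall, so
\begin{equation}
\frac{\partial\ln Z}{\partial\ln L}=-\frac13\int_{-i\infty}^{i\infty}\frac{dy}{2\pi i}\,\{u,y\}+(\text{local term}),
\end{equation}
where the local term is proportional to the total angle.

For an isolated cone, $u$ is a M\"obius function of $e^{\nu y}$ and the integral runs over an angle $2\pi/\nu$, so the first term equals $\nu/6$. The angles of two separate cones add up to that of the combined surface plus $2\pi$. Consequently, the local terms leave in $\partial_tW$ only a number independent of $\nu$ and $t$. This number is fixed by noting that $W=0$ at $\nu=1$. Writing $f\equiv dy/du$ and integrating by parts, we arrive at
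\begin{equation}
J=1-\nu+\int_{-i\infty}^{i\infty}\frac{du}{2\pi i}\,\frac{f'^2}{f^3}.\label{J}
\end{equation}
Note that the constant term reproduces \eqref{saturation} independently.

To determine $f$, we introduce
\begin{equation}
p(u)\equiv\ln\left(\frac1L\frac{dY}{du}\right)=y+\ln f,\qquad\text{so that}\qquad p'=f+\frac{f'}f.\label{bern}
\end{equation}
Let $u=-\kappa$ be the image of $z=0$. By \eqref{Y}, $p'$ is bounded at infinity and is holomorphic in the left half-plane, except for a simple pole at $-\kappa$ with residue $1/\nu-1$. On the other hand, $y$ is imaginary on the wall and the geometry is symmetric under complex conjugation, so $y$ is odd and $f$ is even. We fix the scale of $u$ by requiring $f(\infty)=1/(\nu b)$, where
\begin{equation}
s\equiv1-\kappa^2,\qquad b\equiv\frac s{2\kappa},\qquad0<\kappa<1.
\end{equation}
Finally, $\kappa$ is related to $t$ through the distance between the conical points,
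\begin{equation}
e^{-t/2}=\frac rL=\int_{-\infty}^{-\kappa}du\,\big|e^{p(u)}\big|.\label{dist}
\end{equation}
Up to sign conventions, \eqref{bern} is the Bernoulli equation that Costello and Liniado \cite{CL} obtained from holography and used to define planar RG flows. Here it emerges from the $S$-matrix.

In the variable $\nu z$ the wall tends to a smooth curve as $\nu\to0$, so we can expand $f=f_0/\nu+f_1+\nu f_2+\cdots$ at fixed $\kappa$. By \eqref{bern}, each $f_n$ continues to a meromorphic function in the left half-plane. Being even and bounded at infinity, it is rational. The function $f_0$ has a pole of unit residue at $-\kappa$. For $n\geq1$, $f_n$ vanishes at infinity, and its only poles in the left half-plane are those needed to cancel the poles of $f'/f$ at the zero of $f_0$. These conditions determine every order.

\subsection{Leading Order Computation}

At the lowest order we find
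\begin{equation}
f_0=\frac1b\,\frac{1-u^2}{\kappa^2-u^2},\qquad y\simeq\frac1\nu\left[\frac ub+\ln\frac{\kappa+u}{\kappa-u}\right].\label{f0}
\end{equation}
The integral \eqref{dist} is dominated by the saddle point $u=-1$. We define the running coupling $\xi$ by
\begin{equation}
\kappa=\frac{1-\xi}{1+\xi},\qquad\text{and set}\qquad\Delta\equiv(1-\xi)(1+\xi)^3.
\end{equation}
The saddle point then gives $\nu t\simeq1/\xi-\xi-2\ln\xi$, that is, $d\xi/dt\simeq-\nu\xi^2/(1+\xi)^2$. Next, we use \eqref{f0} in \eqref{J} with $u=iq$, and obtain
\begin{align}
J-(1-\nu)&\simeq-4\nu bs^2\int\frac{dq}{2\pi}\frac{q^2}{(1+q^2)^3(\kappa^2+q^2)}\nonumber\\
&=-\nu\,\frac{(1-\kappa)^3(3+\kappa)}{8\kappa}=-2\nu\,\frac{\xi^3(2+\xi)}\Delta.\label{J1}
\end{align}
In terms of the dual coupling $\tilde\xi=1/\xi$, this equals $2\nu(2\tilde\xi+1)/[(1-\tilde\xi)(1+\tilde\xi)^3]$. We have recovered the $\beta$-function and the $C$-function of \cite{GPSSS,SHG} with their full dependence on the coupling. This also identifies $\xi$, at leading order, with the coupling of the bosonic action used there.

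\subsection{Higher Orders}

The next two orders are computed in Appendix \ref{A}. The relation between the coupling and the distance becomes
\begin{equation}
t=\frac1\nu\left(\frac1\xi-\xi-\ln\xi^2\right)-\ln\frac{2\pi\Delta}{\nu\xi^2}-\nu\,\frac{1-22\xi+24\xi^2-22\xi^3+\xi^4}{6\Delta}+O(\nu^2),\label{t}
\end{equation}
and the $C$-function is
\begin{align}
\frac{C-c_{IR}}{d_H}={}&1-\nu\,\frac{1+2\xi+2\xi^3+\xi^4}\Delta+2\nu^2\,\frac{\xi^3\left(4-5\xi+4\xi^2\right)}{\Delta^2}\nonumber\\
&-2\nu^3\,\frac{\xi^3\left(2-21\xi+48\xi^2-68\xi^3+48\xi^4-21\xi^5+2\xi^6\right)}{\Delta^3}+O(\nu^4),\label{C3}
\end{align}
where $d_H\simeq N_c^2$ is the dimension of $H$. Every term of \eqref{t} and \eqref{C3} is invariant under $\nu\to-\nu$ and $\xi\to1/\xi$. Differentiating \eqref{t}, we get the $\beta$-function
\begin{equation}
\frac{d\xi}{dt}=-\frac{\nu\xi^2}{(1+\xi)^2}\left[1+2\nu\,\frac{\xi(1-\xi+\xi^2)}\Delta+2\nu^2\,\frac{\xi^2(4-12\xi+21\xi^2-12\xi^3+4\xi^4)}{\Delta^2}+O(\nu^3)\right].\label{beta}
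\end{equation}
Its first two terms coincide with the duality-covariant two-loop result of \cite{GSSS}. The third one specifies the scheme in which \eqref{C3} is written. The function $C(r)$ determined by the two equations together is scheme independent.

Although we derived them in the planar limit, \eqref{C3} and \eqref{beta} hold more generally. In the perturbation theory of the bosonic action, a graph contributing to \eqref{Cdef} at order $1/k^n$ has a color factor given by a connected contraction of $2n$ structure constants. Contractions with a bridge vanish, and each bubble or triangle can be removed at the cost of a universal multiple of the dual Coxeter number $C_H$. For $n\leq3$, the only cubic graph not reduced in this way is the complete bipartite graph on six vertices, whose color factor vanishes by antisymmetry. Thus, through order $1/k^3$, all color factors are universal multiples of $d_HC_H^n$, and the planar limit determines their coefficients. We conclude that \eqref{C3} and \eqref{beta} apply to any simple group $H$, with
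\begin{equation}
\nu=\frac{C_H}{k+C_H},\qquad c_{IR}=N-d_H(1-\nu).
\end{equation}
Only the additive constant in \eqref{t}, which relates $\xi$ to the physical mass, is specific to the planar limit.

We can test the new term against conformal perturbation theory, which is exact in $k$. For a marginally relevant operator of unit norm and three-point coefficient $\mathcal C$, one has $C\simeq c_{UV}-16/(\mathcal C^2t^3)$ at short distances \cite{Zam,CFL}. For the current bilinear, $\mathcal C^2=4C_H^2/(k^2d_H)$, so that
\begin{equation}
C\simeq c_{UV}-\frac{4\,d_H\,k^2}{C_H^2\,t^3},\qquad t\to\infty.\label{cpt}
\end{equation}
In \eqref{C3}, the terms of order $\xi^3$ add up to $(-4\nu+8\nu^2-4\nu^3)\xi^3=-4\nu(1-\nu)^2\xi^3$. With $\xi\simeq1/(\nu t)$, this is exactly \eqref{cpt}. All three orders are needed for the agreement.

The term of order $\nu^2$ in \eqref{C3} has the form found in \cite{HR} from the two-loop gradient flow of the sigma model. It differs from the term $-6\nu^2\xi^4/\Delta^2$ of \cite{GSSS}, which was obtained by integrating the gradient formula with the currents normalized at the shifted level $k+C_H$. That expression leads to \eqref{cpt} with $k+C_H$ in place of $k$. It defines a monotonic function, but not the function \eqref{Cdef}.

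\section{Final Remarks}\label{S6}

We have obtained the $C$-function of the non-Abelian Thirring model in the planar limit, for any ratio of flavors to colors and at all distances. Given the $S$-matrix and the assumptions of Section \ref{S31}, the form factors of the energy-momentum tensor are unique. They saturate the sum rule, and they sum to the determinant \eqref{main}. The flow reaches the coset fixed point continuously. The discontinuity seen at large level arises because that expansion compresses the crossover at the scale of the gap into a single value of the coupling. The form factors also reproduce the known perturbative results, none of which was used as an input, and they give the order $1/k^3$ for every simple group.

The expansion of Section \ref{S5} can be continued by keeping the full reflection factor \eqref{refl}, which brings in $\zeta(3)$ at order $\nu^4$. At that order a quartic group invariant can also appear, so the planar limit is no longer enough to fix the result at finite $N_c$. We have not computed the $1/N_c$ corrections. It would be interesting to obtain them, and to extend the method to open chains of strands. These should give the current correlation functions, which are the natural observables in the coupled-wire applications.

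\appendix
\section{Higher Orders of the Conformal Map}\label{A}

Here we derive \eqref{t} and \eqref{C3}. It is convenient to use
\begin{equation}
v\equiv\frac1{u^2-1},\qquad v'^2=4(v^3+v^4),\qquad v''=6v^2+8v^3,\qquad h\equiv\frac1{f_0}=b(1+sv).
\end{equation}
The function $f_0'/f_0$ has a pole of unit residue at $u=-1$. Canceling it in \eqref{bern} requires
\begin{equation}
f_1=2v,\qquad g\equiv\frac{f_1}{f_0}=2b(v+sv^2).
\end{equation}
At the next order $f_2+g'$ must be regular at $u=-1$. Writing $f_2=y_2'$, the odd solution is $y_2=b\,u\left[(2-s)v+2sv^2\right]$. Indeed,
\begin{equation}
y_2+g=b\left[\frac{2-s}{u-1}+\frac s{(u-1)^2}\right],\qquad f_2=-b\left[(2-s)v+(4+4s)v^2+8sv^3\right].\label{y2}
\end{equation}

We start with \eqref{dist}. For $u<-\kappa$, the integrand is
\begin{equation}
|e^p|=\frac1{\nu b}\,\frac{(1-u)^2}{u^2-\kappa^2}\,\exp\left[\frac{y_0}\nu+\nu(y_2+g)+O(\nu^2)\right],\qquad y_0=\frac ub+\ln\left|\frac{\kappa+u}{\kappa-u}\right|.
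\end{equation}
Setting $u=-1+\varepsilon$ and $\Omega\equiv4\kappa/s^2$, we have
\begin{align}
y_0&=-\frac1b-\ln\frac{1+\kappa}{1-\kappa}-\frac\Omega2\left(\varepsilon^2+a_3\varepsilon^3+a_4\varepsilon^4+\cdots\right),\\
\frac1b\,\frac{(1-u)^2}{u^2-\kappa^2}&=2\Omega\left(1+a_1\varepsilon+a_2\varepsilon^2+\cdots\right),
\end{align}
with
\begin{equation}
a_1=\frac2s-1,\qquad a_2=\frac14-\frac3s+\frac4{s^2},\qquad a_3=\frac4{3s}-\frac13,\qquad a_4=\frac2{s^2}-\frac1s.
\end{equation}
The Gaussian integral gives the prefactor $\sqrt{8\pi\Omega/\nu}$. Its first relative correction is
\begin{equation}
\frac\nu\Omega\left(a_2-\frac32a_1a_3-\frac32a_4+\frac{15}8a_3^2\right)=\nu\,\frac{8-4s-s^2}{96\kappa}.
\end{equation}
Adding $\nu(y_2+g)|_{u=-1}=\nu s(3s-4)/8\kappa$, we obtain
\begin{equation}
t=\frac2\nu\left(\frac{2\kappa}s+\ln\frac{1+\kappa}{1-\kappa}\right)-\ln\frac{32\pi\kappa}{\nu s^2}-\nu\,\frac{8-52s+35s^2}{48\kappa}+O(\nu^2).
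\end{equation}
This is \eqref{t}, since $s=4\xi/(1+\xi)^2$. In particular,
\begin{equation}
\frac{d\kappa}{dt}=\frac{\nu s^2}8\left[1+\nu\,\frac{s(4-3s)}{8\kappa}+O(\nu^2)\right].\label{dk}
\end{equation}

Now we turn to \eqref{J}, which we write as $J=1+\nu J_1+\nu^2J_2+\nu^3J_3+\cdots$. From \eqref{J1},
\begin{equation}
J_1=-\frac{3+6\kappa^2-\kappa^4}{8\kappa},\qquad\frac{dJ_1}{d\kappa}=\frac{3s^2}{8\kappa^2}.
\end{equation}
Let $1/f=\nu h\psi^2$, so that $\psi^2=1-\nu g+\nu^2(g^2-hf_2)+\cdots$. Up to a total derivative,
\begin{equation}
\frac{f'^2}{f^3}=\nu\left(4h\psi'^2-\frac Eh\,\psi^2\right),\qquad E\equiv2hh''-h'^2=4b^2s\left[3v^2+(4+2s)v^3+3sv^4\right].
\end{equation}
Denoting by $\langle\cdots\rangle$ the integral along the imaginary axis with measure $du/2\pi i$, we get
\begin{equation}
J_2=\langle f_1E\rangle,\qquad J_3=\big\langle(f_2-hf_1^2)E\big\rangle+\big\langle hg'^2\big\rangle.
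\end{equation}
All the integrands are polynomials in $v$. For $J_3$ they are
\begin{align}
(f_2-hf_1^2)E={}&-4b^3s\big[(6-3s)v^3+(32+12s-2s^2)v^4+(32+74s+5s^2)v^5\nonumber\\
&\qquad\quad+(72s+36s^2)v^6+36s^2v^7\big],\\
hg'^2={}&16b^3(1+sv)(1+2sv)^2(v^3+v^4).
\end{align}
The moments $\langle v^n\rangle=(-1)^n\int\frac{dq}{2\pi}(1+q^2)^{-n}$ for $n=3,\dots,7$ are
\begin{equation}
-\frac3{16},\qquad\frac5{32},\qquad-\frac{35}{256},\qquad\frac{63}{512},\qquad-\frac{231}{2048}.
\end{equation}
The two contributions to $J_3$ are then
\begin{equation}
b^3\left(2s-\frac{151}{32}s^2+\frac{321}{128}s^3\right)\qquad\text{and}\qquad b^3\left(-\frac12+\frac{25}{16}s-\frac74s^2+\frac{21}{32}s^3\right),
\end{equation}
and we find
\begin{equation}
J_2=\frac{s^3(16-25s)}{128\kappa^2},\qquad J_3=\frac{s^3(-64+456s-828s^2+405s^3)}{1024\kappa^3}.
\end{equation}

It remains to apply $(1+\partial_t)^2$, as in \eqref{CJ}. Using \eqref{dk}, we have through order $\nu^3$
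\begin{align}
2\nu\,\partial_tJ_1&=\frac{3\nu^2s^4}{32\kappa^2}+\frac{3\nu^3s^5(4-3s)}{256\kappa^3},\qquad\nu\,\partial_t^2J_1=-\frac{3\nu^3s^5(4-3s)}{256\kappa^3},\\
2\nu^2\partial_tJ_2&=\nu^3\,\frac{s^4(-192+528s-300s^2)}{1024\kappa^3}.
\end{align}
Collecting all the terms,
\begin{equation}
(1+\partial_t)^2J=1+\nu J_1+\nu^2\,\frac{s^3(16-13s)}{128\kappa^2}-\nu^3\,\frac{s^3(64-264s+300s^2-105s^3)}{1024\kappa^3}+O(\nu^4).
\end{equation}
Expressing $\kappa$ and $s$ in terms of $\xi$ gives \eqref{C3}.

\end{document}
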